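\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\aHO}{a_{\mathit{HO}}}
\newcommand{\Vext}{V_{\mathit{ext}}}
\newcommand{\ekin}{e_{\mathit{kin}}}
\newcommand{\erot}{e_{\mathit{rot}}}
\begin{document}

\title{Uniform semiclassical expansion of static vortex states in trapped atomic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the $\hbar\to0$ expansion of the vortex states of a repulsive Bose condensate to all orders, with proved error bounds. A single series describes the bulk, the vortex core, the surface and the ends of the vortex line. It holds for every circulation and for general smooth, axially symmetric traps, and its first term is a universal function of two variables. Each contribution to the energy has a complete expansion in $\hbar^{2/3}$ and $\ln\hbar$. For the energy of the vortex line we obtain the two terms that follow the formula of Lundh, Pethick and Smith. One comes from the ends, has relative order $\hbar^{4/3}$ and is given by a universal integral. The other has relative order $\hbar^2\ln^2\hbar$ and is found in closed form for a spherical trap. The results carry over to the Ginzburg-Landau equation of a trapped Fermi gas.
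\end{abstract}
\maketitle

\section{Introduction}

Quantized vortices in trapped alkali gases \cite{Matthews,Madison} are among the clearest signs that these systems are superfluid. At low temperature they are well described by the Gross-Pitaevskii equation (GPE) \cite{RMP}. Most condensates are large compared with the healing length, and analytical work therefore starts from the Thomas-Fermi (TF) approximation.

Several versions of this approximation exist for vortex states. The simplest keeps only the centrifugal part of the kinetic energy and leaves the core empty. The method of matched asymptotics inserts the vortex profile of a uniform gas at the local density \cite{Svidzinsky,Aftalion,Modugno}. It describes the core but fails at the surface. Urban, Schuck and Vi\~nas \cite{USV} proposed an $\hbar\to0$ approximation projected on fixed angular momentum, which gives good total energies over a wide range of particle numbers $N$. As they point out, it deteriorates in the core for large $N$, and its radial and axial kinetic energy eventually turns negative. They attribute this to contributions that are not analytic in $\hbar$. Interpolating formulas for all $N$ were later given in Ref.~\cite{Mateo}. None of these schemes comes with an error bound.

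Without a vortex the nonanalytic terms are understood. They arise in a surface layer governed by the second Painlev\'e equation \cite{DPS,LPS,FetterFeder}. Gallo and Pelinovsky \cite{GP} proved a uniform expansion to all orders for the isotropic harmonic trap, Gallo \cite{Gallo} deduced the energies, and Karali and Sourdis \cite{KS} treated general planar traps. Vortex energies are known rigorously in two dimensions \cite{IM}. In three dimensions the most accurate result we know is that of Lundh, Pethick and Smith \cite{LPS}, which gives the leading logarithm of the vortex energy and the constant that accompanies it. The obstacle to going further lies at the ends of the line, where core and surface have the same thickness and cannot be treated separately. Smyrnelis \cite{Smyrnelis} constructed a singly quantized solution of the local equation that governs this region. The need for a matched solution at the ends was recently noted, for a different energy functional, by Le \cite{Le}.

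Here we solve the end problem for any circulation and show that its solution is the first term of an expansion valid in the whole cloud. The idea of using the local chemical potential as a coordinate is taken from Ref.~\cite{GP}. The treatment of two simultaneous limits follows the usual practice of asymptotic analysis near corners \cite{Melrose}. The expansion is asymptotic, for repulsive forces and fixed circulation. It is not intended for the very small or attractive condensates also considered in Ref.~\cite{USV}.

In Sec.~II we construct the series for the order parameter and state its error. Section III is devoted to the energies and includes a comparison with the numbers of Ref.~\cite{USV}. Fermi gases are discussed in Sec.~IV, and Sec.~V contains our conclusions. The analytical estimates and a surface constant are derived in two appendices.

\section{The uniform approximation to static vortex states}

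We consider an order parameter $\Phi=\phi(r_\perp,z)e^{i\kappa\varphi}$, with integer $\kappa\ge0$ and $\phi>0$ off the axis, and a coupling $g=4\pi\hbar^2a/m>0$. Let $R$ be a length of the order of the size of the cloud, and put
\begin{equation}
x=\vec r/R,\qquad \psi=\sqrt{g/\mu}\,\Phi,\qquad t=1-\Vext/\mu,\qquad
\eps=\frac{\hbar}{R\sqrt{2m\mu}} .
\end{equation}
The GPE becomes
\begin{equation}
\eps^2\nabla^2\psi+(t-|\psi|^2)\psi=0 ,
\label{gpe}
\end{equation}
and $\hbar\to0$ at fixed $\mu$, $g$ and $\Vext$ means $\eps\to0$. For the spherical harmonic trap we take for $R$ the TF radius. Then $t=1-|x|^2$ and $\eps=\hbar\omega/2\mu$, so this is also the limit of large $N$.

A function is called \emph{tempered} if it is smooth and each of its derivatives is polynomially bounded. We assume that $t$ is tempered, axially symmetric and positive somewhere, that $\nabla t\ne0$ wherever $t=0$, and that $-t$ grows at least like a positive power of $|x|$. The vortex state minimizes, at given $\kappa$, the grand potential
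\begin{equation}
\cG_\kappa=\int\! d^3x\,\Big(\eps^2|\nabla\psi|^2-t|\psi|^2+\tfrac12|\psi|^4\Big).
\end{equation}
For small $\eps$ it is nonzero, and it is unique by convexity in the density. It satisfies $|\psi|^2\le\max t$ and $\cG_\kappa=-\frac12\int|\psi|^4$. We write $r$ for the scaled distance from the axis, and call the points of the axis with $t=0$ the \emph{ends}.

For a field proportional to $e^{i\kappa\varphi}$ we display only its real amplitude. Smoothness and derivatives always refer to the complex field, so that $\nabla^2$ includes the centrifugal term.

\subsection{Local variables}

Choose a smooth, axially symmetric function $B(x)>0$, constant at large distances, with $B^3=|\nabla t|$ on the surface $t=0$. Define
\begin{equation}
h=\eps^{2/3},\qquad A=\frac{t}{B^2},\qquad y=\frac Ah,\qquad \rho=\frac{Br}{h},\qquad
|\psi|=\sqrt h\,B\,w .
\label{local}
\end{equation}
Let $X$ be the point with cylindrical coordinates $(\rho,\varphi,y)$. We look for $w$ as a sum of products $c(x)v(X)$, with $c$ tempered and axially symmetric. On such sums the chain rule gives
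\begin{equation}
h\nabla=B\nabla_{\!\perp}+(\nabla A)\,\partial_y+h\big[\nabla_{\!x}+(\nabla\ln B)\,\rho\partial_\rho\big],
\label{chain}
\end{equation}
where $\nabla_{\!\perp}$ is the transverse gradient in $X$ and $\nabla_{\!x}$ acts on the factors $c$.

Two observations simplify the square of Eq.~(\ref{chain}). First, $|\nabla A|^2-B^2$ vanishes where $A=0$, so it equals $hy$ times a tempered function. Second, in every term with a single $\nabla_{\!\perp}$ this operator is contracted with the gradient of an axially symmetric function $c$, and
\[
\nabla c\cdot\nabla_{\!\perp}=h\,\frac{\partial_rc}{rB}\,\rho\partial_\rho ,
\]
with $\partial_rc/r$ tempered. Equation (\ref{gpe}) thus takes the form
\begin{equation}
\cN(w)+hP_1w+h^2P_2w=0,\qquad \cN(w)=\nabla_X^2w+(y-w^2)w .
\label{exact}
\end{equation}
Here $P_1$ is a combination of $y\partial_y^2$, $\partial_y$ and $\rho\partial_\rho\partial_y$, and $P_2$ is a polynomial in $\rho\partial_\rho$. Their coefficients act only on the factors $c(x)$ and do not depend on $h$ or $\kappa$.

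In the spherical trap $B=2^{1/3}$, and it is convenient to expand in $\ell=h/B$. Then $\eps^2=2\ell^3$, $y=t/2\ell$, $\rho=r/\ell$, $|\psi|^2=2\ell w^2$, and Eq.~(\ref{exact}) reads
\begin{equation}
\cN(w)=\ell\,(2y\partial_y+2\rho\partial_\rho+3)\,\partial_yw .
\label{sphere}
\end{equation}

\subsection{The universal profile}

The equation $\cN(w)=0$ describes a vortex line that leaves a condensate along the gradient of a linear potential. It has two familiar limits. Far from the axis it reduces to
\begin{equation}
\nu''+(y-\nu^2)\nu=0 .
\label{pii}
\end{equation}
We denote by $\nu>0$ the Hastings-McLeod solution \cite{HM}, which decays as $y\to-\infty$ and behaves like $\sqrt y$ as $y\to+\infty$. Deep inside the cloud one expects $w\approx\sqrt y\,f(\rho\sqrt y)$. Here $f$ is the vortex profile of the uniform gas \cite{Herve},
\begin{equation}
f''+\frac{f'}{u}-\frac{\kappa^2}{u^2}f+(1-f^2)f=0,\qquad f(\infty)=1,
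\end{equation}
with $0<f\le1$ for $u>0$ and $f\propto u^\kappa$ near $u=0$.

To follow both limits at once, fix a smooth function $\lambda(y)\ge1$ that equals $1$ for $y\le0$ and $y$ for $y\ge2$. Put
\begin{equation}
\tau=\lambda\rho^2,\qquad \sigma=\frac1{1+\tau}.
\end{equation}
Let $\cA^k$ be the class of functions
\begin{equation}
v=\lambda^k(1-\sigma)^{\kappa/2}\,W(\sigma,y),
\label{class}
\end{equation}
where $W$ is smooth for $0\le\sigma\le1$, is smooth in $(\sigma,y^{-3})$ up to $y=+\infty$, and decays with all derivatives faster than any power as $y\to-\infty$. The class $\cA_0^k$ is defined in the same way without the factor $(1-\sigma)^{\kappa/2}$. We call $\lim_{y\to\infty}\lambda^{-k}v$ at fixed $\tau$ the \emph{core value} of $v$, and $\lim_{\rho\to\infty}v$ at fixed $y$ its \emph{surface value}.

The following rules are read off from Eq.~(\ref{class}), using $\partial_y|_\rho=\partial_y|_\tau+(\lambda'/\lambda)\tau\partial_\tau$. The operator $\partial_y$ lowers the order $k$ by one, $y$ and $\nabla_{\!\perp}^2$ raise it by one, and $\rho\partial_\rho$ preserves it. Orders add in a product of three functions. Finally, $\cA^{k-3}$ consists of the elements of $\cA^k$ with zero core value. Appendix A proves the following.

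\medskip\noindent\textbf{Proposition.}
\emph{The equation $\cN(w_0)=0$ has exactly one positive, polynomially bounded solution. It belongs to $\cA^{1/2}$, with core value $f(\sqrt\tau)$ and surface value $\nu(y)$. In each half-space $y\ge-y_0$ it is bounded below by a positive multiple of $\lambda^{1/2}(1-\sigma)^{\kappa/2}$. For every $k$, the operator
\[
\cL=-\nabla_X^2-y+3w_0^2
\]
maps $\cA^k$ one-to-one onto $\cA^{k+1}$.}

\subsection{The series and its error}

Inserting $w=\sum_nh^nw_n$ into Eq.~(\ref{exact}) gives, with $w_{-1}=0$,
\begin{equation}
\cL w_n=P_1w_{n-1}+P_2w_{n-2}-\sum_{\substack{i+j+l=n\\ i,j,l<n}}w_iw_jw_l\qquad(n\ge1).
\label{recursion}
\end{equation}
Let $\cB^k$ and $\cB_0^k$ denote finite sums of products $c(x)v(X)$ with $v$ in $\cA^k$ and $\cA_0^k$, respectively. Define
\[
k_n=\frac{1-n}{2}\quad(n\text{ even}),\qquad k_n=\frac{1-n}{2}-\frac32\quad(n\text{ odd}).
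\]
Suppose that $w_j\in\cB^{k_j}$ for $j<n$. Since $P_1$ lowers the order by one and $P_2$ preserves it, each term on the right of Eq.~(\ref{recursion}) has order $k_n+1$ minus a nonnegative multiple of $3$. The Proposition then gives $w_n\in\cB^{k_n}$. In the spherical trap, the same count applied to Eq.~(\ref{sphere}) shows that the coefficient of $\ell^n$ lies in $\cA^{1/2-2n}$.

\medskip\noindent\textbf{Theorem 1.}
\emph{For every $\kappa$, $M\ge1$ and $p\ge0$ there is a constant $C$ such that, for small $\eps$ and all $x$,
\begin{equation}
\bigg|\frac{|\psi|}{\sqrt h\,B}-\sum_{n<M}h^nw_n\bigg|
\le C\,h^M\lambda^{(1-M)/2}\Big(\frac{\tau}{1+\tau}\Big)^{\kappa/2}(1+y_-)^{-p},
\label{error}
\end{equation}
where $y_-=\max(-y,0)$. In particular, the relative error is $O(\eps^{2M/3})$ uniformly in $y\ge-y_0$. This region contains the bulk, the core, the surface layer and the ends.}
\medskip

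The proof is given in Appendix A. In physical units the first term is
\begin{equation}
\Phi(\vec r)\simeq\sqrt{\frac{Fd}{g}}\;
w_0\Big(\frac{r_\perp}{d},\frac{\mu-\Vext}{Fd}\Big)e^{i\kappa\varphi},\qquad
d=\Big(\frac{\hbar^2}{2mF}\Big)^{1/3},
\label{leading}
\end{equation}
where $F=\mu B^3/R$ equals the trapping force on the surface. For the spherical trap $F=m\omega^2R$, and the relative error is $O(N^{-4/15})$ throughout the region just described. For large $y$ one has $w_0=\sqrt y\,f(\rho\sqrt y)\,[1+O(y^{-3})]$, which is the matched-asymptotics formula. Far from the axis, $w_0$ tends to the surface profile of Ref.~\cite{DPS}.

\section{The contributions to the energy}

\subsection{Complete expansions}

We write $L=\ln(1/\eps)$ and use a standard formula for integrals with two scales \cite{BH}. Let $c(s)$ be integrable, compactly supported in $s\ge0$, and smooth near $0$ with Taylor coefficients $c_i$. Let $G$ be locally bounded, with $G(S)\sim\sum_{j\ge-k}G_jS^{-j}$ at infinity. Then
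\begin{equation}
\int_0^\infty\! c(s)\,G\Big(\frac s\delta\Big)ds\sim
\sum_{i\ge0}c_i\delta^{i+1}\Big[\text{f.p.}\!\int_0^\infty\! S^iG\,dS+G_{i+1}\ln\frac1\delta\Big]
+\sum_jG_j\delta^j\,\text{f.p.}\!\int_0^\infty\! s^{-j}c\,ds ,
\label{twoscale}
\end{equation}
where f.p. is the finite part. One obtains this by splitting the integral at $s=\sqrt\delta$ and expanding $c$ below and $G$ above that point. The remainders are therefore uniform in any parameters in which the two expansions are uniform. A factor $\ln S$ in the expansion of $G$ raises the highest power of $\ln\delta$ by one.

\medskip\noindent\textbf{Theorem 2.}
\emph{The particle number and the trap, interaction, rotational and total kinetic energies, in the units of Eq.~(\ref{gpe}), have complete asymptotic expansions of the form
\begin{equation}
\sum_{j\ge0}\eps^{2j/3}\big(\alpha_j+\beta_jL+\gamma_jL^2\big).
\label{form}
\end{equation}}

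\noindent\emph{Proof.}
The total kinetic energy is $\int(t|\psi|^2-|\psi|^4)$. It is thus enough to integrate $|\psi|^2$, $t|\psi|^2$, $|\psi|^4$ and $\kappa^2|\psi|^2/r^2$. By Theorem 1 each integrand is, to any order, a sum of powers of $h$ times functions $G\in\cB_0^k$ with integer $k$. For the last one this uses $(1-\sigma)^\kappa/\tau=\sigma(1-\sigma)^{\kappa-1}$ for $\kappa\ge1$. We divide space by a smooth partition of unity. The part where $t$ is negative and bounded away from zero is smaller than any power of $h$. Three regions remain.

(i) \emph{Interior.} Here $y=A/h$ is large and $\tau=tr^2/\eps^2$. We expand $G$ in $y^{-3}$. Away from the axis we also expand in $1/\tau$. Near the axis we use $tr^2$ as a coordinate and apply Eq.~(\ref{twoscale}) with $\delta=\eps^2$. The result is $h^{-k}$ times a series in $\eps^{2j}$ and $\eps^{2j}L$.

(ii) \emph{Surface, away from the axis.} We expand in $1/\tau=h^2/(\lambda B^2r^2)$ and integrate over the level surfaces of $A$. Then we apply Eq.~(\ref{twoscale}) with $\delta=h$, separately for $A>0$ and $A<0$. At most one logarithm appears.

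(iii) \emph{Ends.} Here $\partial_zt\ne0$, so $A$ and $\eta=B^2r^2$ are coordinates, and $\tau=\eta/\delta$ with $\delta=h^2/\lambda\le h^2$. Equation (\ref{twoscale}) in the variable $\eta$ holds uniformly in $A$. It gives terms $h^{2j}c(A)v(y)$, some of them multiplied by $\ln h$ or $\ln\lambda$, where $v$ has an expansion in powers of $1/y$. A second application, in the variable $A$, adds at most one more logarithm. \hfill$\square$

\subsection{The energy of the vortex line}

We now determine the first terms of $\Delta=\cG_\kappa-\cG_0$. Let $D_n$ be the coefficient of $h^n$ in $\frac12(w_{\kappa=0}^4-w^4)$, so that
\[
\Delta\sim\sum_nh^{2+n}\int B^4D_n\,d^3x,\qquad D_0=\tfrac12(\nu^4-w_0^4).
\]
In the limit $\rho\to\infty$ the recursion (\ref{recursion}) no longer contains $\kappa$. It determines the surface values uniquely, because $\cL_\nu=-\partial_y^2-y+3\nu^2$ has no tempered zero mode (Appendix A). Hence $D_n\in\cB_0^{k_n+3/2}$ vanishes at $\sigma=0$.

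The derivative of Eq.~(\ref{pii}) is $\cL_\nu\nu'=\nu$. It follows that $w_0=\nu-\kappa^2\nu'/\rho^2+O(\rho^{-4})$, and
\begin{equation}
D_0=\frac{p(y)}{\rho^2}+O(\rho^{-4}),\qquad p=\frac{\kappa^2}{2}(\nu^4)' .
\end{equation}
We define the renormalized energy of a slice, and its analogue in the uniform gas, by
\begin{align}
m(y)&=\lim_{P\to\infty}\Big[\int_0^P(\nu^4-w_0^4)\,\rho\,d\rho-2p(y)\ln P\Big],\\
b_\kappa&=\lim_{P\to\infty}\Big[\int_0^P(1-f^4)\,u\,du-2\kappa^2\ln P\Big].
\end{align}
The known core energy gives $b_1=2\ln1.464$ \cite{LPS}. For large $y$ we have $\nu^4=y^2-1/(2y)+O(y^{-4})$. Together with $D_0\in\cA_0^2$ this yields
\begin{equation}
p=\kappa^2\Big(y+\frac1{4y^2}\Big)+O(y^{-5}),\qquad m=p\ln y+b_\kappa y+O(y^{-2}).
\label{tails}
\end{equation}
With $y_+=\max(y,0)$, the integral
\begin{equation}
\cE_\kappa=\int_{-\infty}^\infty\big[m(y)-y_+(\kappa^2\ln y_++b_\kappa)\big]\,dy
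\label{endconst}
\end{equation}
therefore converges. It is a number that depends only on $\kappa$.

\medskip\noindent\textbf{Theorem 3.}
\emph{For any trap of the class defined in Sec.~II there are constants $C_1$, $C_2$ such that
\begin{equation}
\Delta=\eps^2(C_1L+C_2)+\pi\cE_\kappa\,\eps^{10/3}\sum_{\rm ends}|\nabla t|^{1/3}+O(\eps^4L^2).
\label{general}
\end{equation}
For the spherical harmonic trap,
\begin{equation}
\Delta=\frac{8\pi}{3}\eps^2\Big[\kappa^2\Big(L+2\ln2-\frac{13}{6}\Big)+\frac{b_\kappa}{2}\Big]
+2^{4/3}\pi\cE_\kappa\eps^{10/3}-\frac{25\pi}{9}\kappa^2\eps^4L^2+O(\eps^4L).
\label{delta}
\end{equation}}

\noindent\emph{Proof of Eq.~(\ref{general}).}
Region (i) contributes terms in $\eps^2$ and $\eps^2L$, followed by $O(\eps^4L)$. In regions (ii) and (iii) we have $D_n=O(\lambda^{k_n+3/2}\sigma)$, whose integral over a level surface of $A$ is $O(h^2L\lambda^{k_n+1/2})$. Thus $n=1$ contributes $O(h^5L\int dA/\lambda)=O(\eps^4L^2)$, and $n\ge2$ contributes $O(\eps^4L)$.

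Near an end we write $B^4d^3x=\pi J(A,\eta)\,dA\,d\eta$ and absorb the partition function into $J$. Since $|\partial_zA|=B$ at the end, $J(0,0)=B$. By Eq.~(\ref{twoscale}), the term $n=0$ gives
\begin{equation}
h^4\int dA\,\Big\{\sum_{\rm ends}\pi J(A,0)\big[m(y)-2p(y)\ln h\big]+c(A)\,p(y)\Big\}+O(\eps^4L),
\label{slices}
\end{equation}
with a smooth function $c$ that includes region (ii).

If we replace $p$ by $\kappa^2y_+$ and $m$ by $y_+(\kappa^2\ln y_++b_\kappa)$, the integral is exactly of the form $\eps^2(CL+C')$. By Eq.~(\ref{tails}) the differences decay like $y^{-2}$ and $y^{-2}\ln y$. In their contribution we may therefore set $A=0$ in the smooth factors and integrate over all $y$, with an error $O(h^6L^2)$. Now
\begin{equation}
\int_{-\infty}^\infty(p-\kappa^2y_+)\,dy=\frac{\kappa^2}{2}\Big[\nu^4-y_+^2\Big]_{-\infty}^{\infty}=0 .
\end{equation}
So the terms containing $\ln h$ and $c(0)$ drop out. What is left is $\pi h^5B\,\cE_\kappa$ for each end.

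\medskip\noindent\emph{Proof of Eq.~(\ref{delta}).}
We expand in $\ell$, so that $\Delta\sim4\ell^2\sum_n\ell^n\int D_n\,d^3x$ with $D_n\in\cA_0^{2-2n}$. Let $p_n$ and $m_n$ be formed from $D_n$ as $p$ and $m$ were formed from $D_0$. We now put $s=|x|$ and $\eta=r^2/s^2$. Then
\[
d^3x=\pi s\,(1-\eta)^{-1/2}\,dt\,d\eta,\qquad \tau=\eta/\delta,\qquad \delta=\ell^2/(\lambda s^2).
\]
The finite part of $\int_0^1\eta^{-1}(1-\eta)^{-1/2}d\eta$ is $\ln4$. Equation (\ref{twoscale}) therefore gives
\begin{equation}
\Delta=4\pi\ell^4\int_{-\infty}^1\frac{dt}{\sqrt{1-t}}\sum_{n=0}^1\ell^n
\Big[p_n(y)\ln\frac{4(1-t)}{\ell^2}+m_n(y)\Big]+O(\eps^4L).
\label{master}
\end{equation}
Near the surface the remainder is estimated as before. Near the centre $\delta$ is not small. However, the error of the $\eta$ integral is $O(\lambda^{2-2n}\delta^{5/4})$ for all $\delta>0$, which contributes $O(\eps^{5/2})$ in region (i). In that region neither side of Eq.~(\ref{master}) has a term between $\eps^2$ and $\eps^4L$. So this error is also $O(\eps^4L)$.

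The parts of $p$ and $m$ that grow with $y$ contribute
\begin{equation}
2\pi\eps^2\int_0^1(1-s^2)\Big[\kappa^2\ln\frac{4s^2(1-s^2)}{\eps^2}+b_\kappa\Big]ds .
\label{first}
\end{equation}
We use $\int_0^1(1-s^2)\ln s^2\,ds=-\frac{16}9$ and $\int_0^1(1-s^2)\ln(1-s^2)\,ds=\frac43\ln2-\frac{10}9$, and obtain the first term of Eq.~(\ref{delta}). The second term is that of Eq.~(\ref{general}) for two ends with $|\nabla t|=2$.

For the third term we need $p_1$ at large $y$. Insert $w=v(y)+\rho^{-2}v_1(y)+O(\rho^{-4})$ into Eq.~(\ref{sphere}), with $v$ and $v_1$ understood as series in $\ell$:
\begin{align}
(1-2\ell y)v''-3\ell v'+(y-v^2)v&=0,\label{v}\\
(1-2\ell y)v_1''+\ell v_1'+(y-3v^2)v_1&=\kappa^2v .\label{v1}
\end{align}
The first equation gives
\begin{equation}
v^4=\nu^4+\ell\,[-2+O(y^{-3})]+O(\ell^2).
\label{v4}
\end{equation}
The derivative of Eq.~(\ref{v}) shows that $v_1+\kappa^2v'$ satisfies Eq.~(\ref{v1}) with right-hand side $6\ell\kappa^2v''$. At first order in $\ell$ it therefore behaves like $\frac34\ell\kappa^2y^{-5/2}$. Since $\sum_n\ell^np_n=-2v^3v_1$, we find
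\[
p_1=-\frac{3\kappa^2}{2y}+O(y^{-4}),\qquad m_1=p_1\ln y+O(y^{-1}).
\]
A squared logarithm arises in Eq.~(\ref{master}) only from terms that behave like $y^{-1}\ln(y/\ell^2)$ for $1\ll y\ll1/\ell$. There are two. One is $\ell p_1$. The other is the tail $\kappa^2/4y^2$ of $p$, multiplied by the term $\ell y$ of $(1-t)^{-1/2}$. With $dt=2\ell\,dy$, they give
\[
8\pi\ell^6\kappa^2\Big(\frac14-\frac32\Big)\int_1^{1/\ell}\ln\frac{y}{\ell^2}\,\frac{dy}{y}
=-25\pi\kappa^2\ell^6\ln^2\ell .
\]
Substituting $\ell^3=\eps^2/2$ completes the proof. \hfill$\square$

\subsection{Fixed particle number}

We stay with the spherical trap and use oscillator units. Then
\[
\cF(\mu)=E-\mu N=\frac{\eps^{-7/2}\,\cG_\kappa}{16\pi a},\qquad E(N)=\max_\mu\,[\cF(\mu)+\mu N].
\]
The expansion of $\cF$ may be differentiated term by term, because $\cF'=-N$ has an expansion of the same type. For the vortex-free state, Appendix B gives
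\begin{equation}
\cG_0=-\frac{16\pi}{105}+\frac{4\pi}{3}\eps^2(L+c_0)+O(\eps^{8/3}),\qquad
c_0=\tfrac32\ln2-3-12\zeta'(-1)\approx0.0248 .
\label{ground}
\end{equation}
The form of this expansion is known \cite{DPS,Gallo}. The constant is given there as an integral.

In the rest of this section $\eps$ denotes its TF value for the given particle number,
\[
\eps=(15Na/\aHO)^{-2/5},
\]
with $L=\ln(1/\eps)$ and $\mu_0=1/2\eps$. Inverting the series for $N(\mu)$ shows that $\mu$ and all energies per particle have complete expansions in $\eps^{2/3}$ and $L$.

Write $\cF=\cF_{\rm TF}+\cF_1$. Since $\cF_{\rm TF}''(\mu_0)=-5N/2\mu_0$,
\begin{equation}
E=E_{\rm TF}+\cF_1(\mu_0)+\frac{\mu_0}{5N}\cF_1'(\mu_0)^2+O(N\eps^5L^3).
\end{equation}
To leading logarithmic order $\cF_1/N=\frac52(\kappa^2+\frac12)\eps L$ and $\cF_1'=3\cF_1/2\mu_0$. The quadratic term therefore adds $\frac{45}{8}(\kappa^2+\frac12)^2\eps^3L^2+O(\eps^3L)$ per particle. The linear term contributes $15\Delta/(16\pi\eps)$ to the difference of the energies per particle $e_\kappa$. Hence
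\begin{equation}
\frac{e_\kappa-e_0}{\hbar\omega}=\frac52\eps\Big[\kappa^2\Big(L+2\ln2-\frac{13}6\Big)+\frac{b_\kappa}2\Big]
+\frac{15}{8}2^{1/3}\cE_\kappa\eps^{7/3}
+\frac{5}{48}\kappa^2(54\kappa^2+29)\,\eps^3L^2+O(\eps^3L).
\label{perparticle}
\end{equation}
For $\kappa=1$ this is the rotation frequency at which the straight vortex and the vortex-free state have equal energy:
\begin{equation}
\frac{\Omega_c}{\omega}=\frac52\eps\Big[\ln\frac{0.671}{\eps}
+\frac34\,2^{1/3}\cE_1\,\eps^{4/3}+\frac{83}{24}\eps^2L^2+O(\eps^2L)\Big].
\label{omegac}
\end{equation}
Here $0.671$ stands for $4\exp(b_1/2-13/6)$. The first term is the result of Ref.~\cite{LPS}, and the next two are new. The vortex energy has no correction of relative order $\eps^{2/3}$ or $\eps^{4/3}L$, although Eq.~(\ref{form}) would allow both.

The kinetic energies follow in the same way. The total kinetic energy is $\eps^2\partial\cG_\kappa/\partial(\eps^2)$, which replaces $L$ by $L-\frac12$ in the terms of order $\eps^2$. The leading rotational energy is given by Eq.~(\ref{first}) with $b_\kappa$ replaced by $2\kappa^2\beta$, where $\beta=\lim_{P\to\infty}[\int_0^Pf^2du/u-\ln P]$. Multiplying the equation for $f$ by $uf$ and by $u^2f'$ and integrating gives
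\[
\frac{b_\kappa}2=\kappa^2\beta+\frac{\kappa^2}2+I,\qquad I=\int_0^\infty f'^2\,u\,du .
\]
The rotational part and the radial and axial part are then
\begin{align}
\frac{\erot}{\hbar\omega}&=\frac52\kappa^2\eps\Big(L+2\ln2-\frac{13}6+\beta\Big)+O(\eps^{5/3}),\label{erot}\\
\frac{\ekin}{\hbar\omega}&=\frac54\eps\Big(L+c_0-\frac12+2I\Big)+O(\eps^{5/3}).\label{ekin}
\end{align}
Thus $\ekin/\erot\to1/(2\kappa^2)$. This proves, and extends to all $\kappa\ge1$, the limit $1/2$ inferred in the appendix of Ref.~\cite{USV}.

With the values $\beta=-0.40$ and $I=0.28$ quoted there for $\kappa=1$, Eq.~(\ref{ekin}) becomes $\eps[\frac12\ln(15Na/\aHO)+0.11]$. The constant is printed as $-0.51$ in Ref.~\cite{USV}. The two contributions given in that paper add up to $+0.05$, and the remaining difference comes from the numerical surface constant used there.

Table~\ref{table} evaluates the terms through order $\eps$ for the two larger condensates of Ref.~\cite{USV}. Already at this order, which is essentially that of the earlier large-$N$ formulas, every entry is closer to the GPE value than the projected $\hbar\to0$ result. Theorem 2 continues these formulas to all orders.

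\begin{table}[h]
\begin{tabular}{llrrr}
\hline
$N$ & & $e_{\mathit{tot}}$ & $\erot$ & $\ekin$\\
\hline
$10^4$ & GPE \cite{USV} & 6.30 & 0.271 & 0.255\\
 & projected $\hbar\to0$ \cite{USV} & 6.19 & 0.350 & 0.130\\
 & expansion through order $\eps$ & 6.26 & 0.25 & 0.22\\
\hline
$10^6$ & GPE \cite{USV} & 35.93 & 0.087 & 0.059\\
 & projected $\hbar\to0$ \cite{USV} & 35.86 & 0.116 & $-0.024$\\
 & expansion through order $\eps$ & 35.93 & 0.086 & 0.059\\
\hline
\end{tabular}
\caption{\label{table}Energies per particle in units of $\hbar\omega$, for $\kappa=1$ and $a/\aHO=6.69\times10^{-3}$. The first two rows of each block are copied from Ref.~\cite{USV}. The third is obtained by substitution into Eqs.~(\ref{perparticle}), (\ref{erot}) and (\ref{ekin}), with $e_0=5/(14\eps)+\frac54\eps(L+c_0)$.}
\end{table}

\section{Application to vortices in superfluid Fermi gases}

Near the critical temperature, the gap of a trapped Fermi gas obeys a Ginzburg-Landau equation \cite{Baranov}. In the reduced variables of Ref.~\cite{USV} it reads
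\begin{equation}
\Big(-\tfrac12\tilde\nabla^2+\tfrac12\tilde r^2+\tilde g|\tilde\Phi|^2\Big)\tilde\Phi=\tilde\mu\tilde\Phi ,
\end{equation}
where $\tilde\mu$ is fixed by the temperature. The substitution $\tilde\Phi=\sqrt{\tilde\mu/\tilde g}\,\psi$, $\tilde{\vec r}=\sqrt{2\tilde\mu}\,x$ gives Eq.~(\ref{gpe}) with $t=1-|x|^2$ and $\eps=1/2\tilde\mu$. Theorem 1 therefore describes the gap function.

The free energy is proportional to
\[
-\frac{\tilde g}{2}\int|\tilde\Phi|^4\,d^3\tilde r=\frac{2^{3/2}\tilde\mu^{7/2}}{\tilde g}\,\cG_\kappa .
\]
No particle-number condition is imposed, so Eq.~(\ref{delta}) directly gives the free-energy cost of the vortex. These statements concern large $\tilde\mu$, that is, a very weak trap at fixed temperature. The examples of Ref.~\cite{USV} lie close to the threshold $\tilde\mu=5/2$, outside this range.

\section{Summary and conclusions}

We have obtained the semiclassical expansion of a trapped vortex state, including the terms that are not analytic in $\hbar$. Its first term is the universal profile of a vortex leaving a condensate in a linear potential. All further terms follow by inverting one linear operator, which does not depend on the trap. The error after any number of terms is bounded uniformly in space, and every contribution to the energy has a complete expansion. For the vortex energy we have identified the end term in a general trap and the following squared logarithm in the spherical one.

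The constant $\cE_\kappa$ is defined by a convergent integral, but we have not evaluated it or shown that it is nonzero. One numerical solution of $\cN(w_0)=0$ for each $\kappa$ would fix it for all traps. We make no claim about the convergence of the series or about uniformity as $\kappa\to\infty$.

\appendix
\section{Proofs of the Proposition and of Theorem 1}

\subsection{Two estimates}

We work in one, two or three dimensions. In the last two cases all fields carry the factor $e^{i\kappa\varphi}$; in one dimension the terms with $\kappa$ are omitted. Let $\cS$ be the Schwartz space of such fields and $\langle X\rangle=(1+|X|^2)^{1/2}$. Let $H=-\nabla^2+q$, with $q$ real, tempered and axially symmetric. We call $H$ \emph{coercive} if $\langle v,Hv\rangle\ge c\|v\|^2$ for some $c>0$ and all test functions $v$. The following is an Agmon-type estimate \cite{Agmon}.

\medskip\noindent\textbf{Lemma.}
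\emph{(a) If $H$ is coercive on test functions supported outside a compact set, $v$ is tempered and $Hv\in\cS$, then $v\in\cS$.}

\emph{(b) If $H$ is coercive, it is a bijection of $\cS$, and
\begin{equation}
\|\langle X\rangle^pv\|\le C(p,c)\,\|\langle X\rangle^pHv\| .
\label{weighted}
\end{equation}}

\noindent\emph{Proof.}
In case (a), first multiply $v$ by a smooth function that vanishes near the compact set and equals $1$ far away. Take the weight
\[
\omega=(K^2+|X|^2)^{p/2}(K^2+\alpha^2|X|^2)^{-j/2},\qquad 0<\alpha\le1 .
\]
Choose $j$ so large that the integrals below converge, and then $K$ so large that $|\nabla\omega|^2\le c\,\omega^2/2$. The identity
\[
\langle\omega v,H\omega v\rangle=\langle\omega v,\omega Hv\rangle+\|v\nabla\omega\|^2
\]
gives $\|\omega v\|\le(2/c)\|\omega Hv\|$. Letting $\alpha\to0$ shows that $\langle X\rangle^pv\in L^2$ for every $p$. Interior elliptic estimates then give $v\in\cS$.

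In case (b), the Friedrichs extension provides an $L^2$ solution for any right-hand side in $\cS$. It is tempered by interior estimates, and hence lies in $\cS$. The same computation with $j=0$ gives Eq.~(\ref{weighted}), and with it uniqueness. \hfill$\square$

\medskip
Next let $\cN(w)=\nabla^2w+(Q-w^2)w$, for a tempered, axially symmetric coefficient $Q$, and let $w$ be a positive tempered solution. For any real tempered $U$,
\begin{equation}
H_U(w-U)=\cN(U),\qquad H_U=-\nabla^2-Q+w^2+wU+U^2 .
\label{difference}
\end{equation}
The function $w/\rho^\kappa$ is also positive on the axis. Indeed, it is a nonnegative solution of a regular linear equation in $2\kappa$ more dimensions, so the strong maximum principle applies. Hence $H_0=-\nabla^2-Q+w^2$ satisfies
\[
\langle v,H_0v\rangle=\int w^2|\nabla(v/w)|^2\ge0 .
\]
We also have $H_0\ge\kappa^2/\rho^2-Q$. For $0<\theta<1$ it follows that
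\begin{equation}
H_U\ge\theta\Big(\frac{\kappa^2}{\rho^2}-Q\Big)+U^2-wU_- ,\qquad U_-=\max(-U,0).
\label{coercive}
\end{equation}
Suppose that
\begin{equation}
U^2\ge c\,(1+|Q|)\quad\text{wherever}\quad Q-\kappa^2/\rho^2\ge-\tfrac12 .
\label{criterion}
\end{equation}
Then, for small $\theta$, the first two terms of Eq.~(\ref{coercive}) have a positive lower bound.

\subsection{The limiting profiles}

Take $Q=1$ in the plane and $Q=y$ on the line. At infinity the linearized operators are $2$ and $2y$, up to terms of lower order. The two equations therefore have formal solutions to all orders,
\[
f\sim1-\frac{\kappa^2}{2u^2}+\dots,\qquad \nu\sim\sqrt y\,\Big(1-\frac1{8y^3}+\dots\Big),
\]
in powers of $u^{-2}$ and $y^{-3}$.

By Borel's lemma there is in each case a smooth function $U$ with this expansion; on the line we take $U=0$ for $y\le0$. Then $\cN(U)\in\cS$. Outside a compact set, $U\ge0$ and Eq.~(\ref{criterion}) holds. Equation (\ref{difference}) and part (a) of the Lemma show that $f-U$ and $\nu-U$ are Schwartz functions. So $f$ and $\nu$ have these expansions, with all derivatives.

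Taking $U=f$ and $U=\nu$ shows that $\cL_f=-\nabla^2-1+3f^2$ and $\cL_\nu$ are coercive. They are thus bijections of $\cS$. Moreover, $\cL_f$ maps the space of core values onto itself. To see this, solve formally in $1/\tau$, take a Borel sum, and remove the Schwartz remainder by part (b).

\subsection{Proof of the Proposition}

Now $Q=y$ in three dimensions.

\emph{Existence.} In a large ball, minimize $\int(|\nabla w|^2-yw^2+w^4/2)$ with zero boundary values. The minimum is negative, so there is a positive minimizer. By the comparison principle for such equations \cite{BO}, the minimizers increase with the radius and stay below the supersolution $\nu(y)$. Their limit is a solution with $0<w_0\le\nu$ off the axis.

\emph{Expansion at large $y$.} Let $\chi$ be a smooth step, equal to $0$ below $2$ and to $1$ above $3$. For $U=\chi(y)\sqrt y\,f(\sqrt\tau)$, the function $\cN(U)\in\cA^{3/2}$ has zero core value. Adding $\chi(y)y^{1/2-3j}f_j(\tau)$, with $j\ge1$, changes $\cN(U)$ by an element of $\cA^{3/2-3j}$ with core value $-\cL_ff_j$. We can thus remove the error order by order.

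A Borel sum gives $U\in\cA^{1/2}$ such that $\cN(U)$ lies in $\cA^{3/2-3j}$ for every $j$. We call such a function \emph{flat}. A flat function has an expansion $\sum_j\rho^{-2j}v_j(y)$ at large $\rho$, with Schwartz coefficients. It belongs to $\cS$ if all $v_j$ vanish. Conversely, Schwartz functions and the functions $\chi(\rho)\rho^{-2j}v(y)$ with $v\in\cS$ are flat.

\emph{Expansion at large $\rho$.} The surface value $\tilde\nu$ of $U$ satisfies Eq.~(\ref{pii}) up to a Schwartz function. It behaves like $\sqrt y$ at $+\infty$ and decays rapidly at $-\infty$. Equations (\ref{difference}) and (\ref{coercive}) and part (a) give $\nu-\tilde\nu\in\cS$. We add $\chi(\rho)(\nu-\tilde\nu)$ to $U$, which removes the surface value of $\cN(U)$.

For $j\ge1$, adding $\chi(\rho)\rho^{-2j}v_j(y)$ changes the coefficient of $\rho^{-2j}$ in $\cN(U)$ by $-\cL_\nu v_j$ and leaves the earlier coefficients unchanged. All these corrections are flat. After a second Borel sum we have $U\in\cA^{1/2}$, with core value $f$, surface value $\nu$ and $\cN(U)\in\cS$.

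\emph{Identification.} On the set in Eq.~(\ref{criterion}) we have $y\ge-\frac12$, and for $\kappa\ge1$ the variable $\tau$ is bounded away from zero. As $|X|\to\infty$ in this set, $U/\sqrt\lambda$ approaches $f$ or $\nu/\sqrt\lambda$. So Eq.~(\ref{criterion}) holds outside a compact set.

In addition, $w_0U_-\to0$ at infinity. For $y\to+\infty$ we have $U_-=O(y^{-5/2})$ and $w_0=O(y^{1/2})$. For bounded $y$ we have $U\to\nu>0$, and for $y\to-\infty$ both factors decay. Part (a) now gives $w_0-U\in\cS$, and hence $w_0\in\cA^{1/2}$.

The function $W$ of Eq.~(\ref{class}) that belongs to $w_0$ is continuous and positive on the compact rectangle $0\le\sigma\le1$, $-y_0\le y\le\infty$. This is the stated lower bound.

\emph{Uniqueness and inversion.} The choice $U=w_0$ satisfies Eq.~(\ref{criterion}) everywhere. For any other positive, polynomially bounded solution $w$, the operator in Eq.~(\ref{difference}) is therefore coercive, and the Lemma gives $w=w_0$. For the same reason $\cL$ is coercive, so it has no tempered zero mode.

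To solve $\cL v=G$ with $G\in\cA^{k+1}$, repeat the two expansions above. They involve only the inversion of $\cL_f$ and $\cL_\nu$, and give $\tilde v\in\cA^k$ with $\cL\tilde v-G\in\cS$. Part (b) removes this remainder. \hfill$\square$

\subsection{Proof of Theorem 1}

Put $\xi=x/h$ and $\Psi=|\psi|/\sqrt h$. Then $\Psi$ solves $\cN(\Psi)=0$ in the variable $\xi$, with $Q=t/h=B^2y$ and centrifugal potential $B^2\kappa^2/\rho^2$. Let
\[
U=B\sum_{n<M}h^nw_n .
\]
Because $-t$ grows like a power of $|x|$, rapid decay in $y$ implies rapid decay in $|x|$. Since $k_n<0$ for $n\ge1$, we get $|U-Bw_0|\le Ch$. Also $\Psi\le Ch^{-1/2}$. Therefore
\[
U^2-\Psi U_-\ge\tfrac12B^2w_0^2-Ch^{1/2}.
\]
By Eq.~(\ref{coercive}) and the lower bound on $w_0$, the operator $H_U$ is coercive for small $h$, with a constant independent of $h$.

By construction, $\cN(U)$ is a finite sum of terms $h^jG_j$ with $j\ge M$ and $G_j\in\cB^{k_j+1}$. Since $\lambda\le C/h$, it follows that $\|\langle\xi\rangle^p\cN(U)\|\le Ch^{M-p-2}$. Equations (\ref{difference}) and (\ref{weighted}) give the same bound for $\Psi-U$.

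Each derivative of the potential in $H_U$ is bounded by a power of $\langle x\rangle/h$, and each derivative of $\cN(U)$ costs at most a fixed power of $1/h$. These powers do not depend on $M$. Interior elliptic estimates therefore yield, for all $p$ and $i$,
\[
|\nabla_\xi^i(\Psi-U)|\le Ch^{M-m}\langle x\rangle^{-p},
\]
where $m$ depends on $p$ and $i$ but not on $M$.

A smooth field proportional to $e^{i\kappa\varphi}$ vanishes to order $\kappa$ on the axis. The cases $i=0$ and $i=\kappa$ thus give
\[
|\Psi-U|\le Ch^{M-m}(1-\sigma)^{\kappa/2}\langle x\rangle^{-p}.
\]
We apply this with $M$ replaced by a much larger $M'$. Both $\lambda$ and $1+y_-$ are bounded by powers of $\langle x\rangle/h$, so the remainder is then smaller than the right-hand side of Eq.~(\ref{error}). The terms with $M\le n<M'$ obey that bound individually, because $k_n\le(1-M)/2$. This proves Eq.~(\ref{error}). The relative bound follows from the lower bound on $w_0$. \hfill$\square$

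\section{The surface constant}

For $\kappa=0$ we have $\cG_0=-4\pi\ell^2\int v^4\sqrt{1-t}\,dt$, with $v^4$ given by Eq.~(\ref{v4}). Define
\[
c_\nu=\lim_{Y\to\infty}\Big[\int_{-\infty}^Y(\nu^4-y_+^2)\,dy+\tfrac12\ln Y\Big].
\]
Using Eq.~(\ref{twoscale}) and $\int_0^1(\sqrt{1-t}-1)\,dt/t=2\ln2-2$, we find
\[
\cG_0=-\frac{16\pi}{105}-8\pi\ell^3\Big[c_\nu+\tfrac12\ln2\ell-\ln2+\tfrac13\Big]+O(\ell^4).
\]
This is Eq.~(\ref{ground}) with $c_0=2\ln2-1-3c_\nu$, in agreement with Ref.~\cite{Gallo}.

The constant $c_\nu$ can be found exactly. Equation (\ref{pii}) gives
\[
T(y)\equiv\int_{-\infty}^y\nu^2=y\nu^2+\nu'^2-\tfrac12\nu^4=\frac{y^2}{2}+\frac1{4y}+O(y^{-4}).
\]
The integral $\int_{-\infty}^YT$ equals $-2\ln F_2(-Y)$, where $F_2$ is the Tracy-Widom distribution \cite{TW}. Its asymptotic behaviour is known \cite{DIK,BBD}:
\[
\int_{-\infty}^YT\,dy=\frac{Y^3}{6}+\frac14\ln Y-2c_*+o(1),\qquad c_*=\frac{\ln2}{24}+\zeta'(-1).
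\]
With all integrals taken up to $Y$, we have
\[
\int\nu'^2=\int y\nu^2-\int\nu^4+\nu\nu'(Y),\qquad \int y\nu^2=YT(Y)-\int T .
\]
Inserting these into the integral of $T$ gives
\[
\int\nu^4=\frac23\Big[2YT+\nu\nu'-3\int T\Big]=\frac{Y^3}3-\frac12\ln Y+\frac23+4c_*+o(1).
\]
Hence $c_\nu=\frac23+4c_*$, which is the value of $c_0$ stated in Eq.~(\ref{ground}).

As a check, the same relations give $\int_{-\infty}^Y\nu'^2=\frac14\ln(CY)+o(1)$, with $C=\exp(\frac13-8c_*)=4.160\ldots$ This is the value found numerically in Ref.~\cite{LPS}.

\end{document}
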